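\documentclass[10pt]{amsart}
\usepackage{amssymb,bm,amsmath,mathrsfs}

\newcommand{\iso}{\cong}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathscr M}
\newcommand{\RR}{\mathscr R}
\newcommand{\XX}{\mathscr X}
\newcommand{\sub}[1]{\overset{#1}{\subset}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\theoremstyle{definition}
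\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the $\GU(2,2)$ supersingular locus]{On the Howard--Pappas description of the $\GU(2,2)$ supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Howard and Pappas that the supersingular locus in signature $(2,2)$, at an odd inert prime, is a union of Fermat surfaces meeting in points and lines.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the supersingular locus of a unitary Shimura variety at an odd inert prime. In signature $(n,1)$ its structure was found by Vollaard \cite{Vol} and Vollaard--Wedhorn \cite{VW}. In signature $(2,2)$ it was found by Howard and Pappas \cite{HP}, and our purpose is to prove their theorem by a simpler method.

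Howard and Pappas use an exceptional isomorphism and a Clifford algebra to move the problem to a quadratic space of dimension six. They identify the components with orthogonal Deligne--Lusztig varieties by means of windows over imperfect fields and Zariski's main theorem, and they obtain connectedness from a Bruhat--Tits building. The work closest to ours is that of Wang \cite{Wang}, who showed that the exceptional isomorphism can be avoided. The lattices that index the components below are his, up to notation. To show that the corresponding subvarieties cover, Wang analyzes the chain $D_0+\tau D_0+\cdots+\tau^jD_0$ attached to a Dieudonn\'e module $D$, where $\tau=V^{-1}F$, relying on a stabilization result of Rapoport and Zink. He then compares these subvarieties with unitary Deligne--Lusztig varieties. There are also more general results based on affine Deligne--Lusztig varieties: see \cite{GH} for stratifications, \cite{CKV} for connected components, and \cite{FI,FHI} for signature $(2,n-2)$.

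Our proof rests on one observation. To place a point $D$ on a component, it is enough to adjoin a single suitable vector to one half of $D$, and the nilpotence of $F$ on the Lie algebra supplies that vector. No chain of lattices has to be studied. Adjoining one vector at a time also joins any two components, so the building is not needed. Finally, each component maps to $\PP^3$ in such a way that the Hodge filtration of a first order deformation can be read off from its image. The map is therefore a closed immersion, which removes the need for windows, Zariski's main theorem, and Deligne--Lusztig theory.

Several of the tools are borrowed. The operator $\tau$ and the form $h$ below come from \cite{Vol}. Cutting out subschemes by isogenies with a fixed $p$-divisible group, and mapping them to Grassmannians through the Dieudonn\'e crystal, follows \cite{VW}. Grothendieck--Messing theory is used to identify such subschemes in \cite{HTX} and \cite{FHI}, among other places. The induction that proves connectedness is Kneser's neighbor method \cite{Kne}, and Lemma \ref{lem:level} is a variant of Serre's rigidity lemma.

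\subsection{The local result}

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $\MM$ be the supersingular Rapoport--Zink space of signature $(2,2)$ for the unramified quadratic extension of $\Q_p$, whose definition is recalled in Section \ref{ss:RZ}. It is the disjoint union of open and closed formal subschemes $\MM^{(\ell)}$, where $\ell\in\Z$ is the valuation of the factor by which the framing rescales the polarization.

\begin{BigThm}\label{thm:A}
For every $\ell$, the reduced $k$-scheme $\MM^{(\ell)}_\red$ is nonempty and connected. Each of its irreducible components is isomorphic to the smooth surface
\begin{equation}\label{fermat}
x_0^{p+1}+x_1^{p+1}+x_2^{p+1}+x_3^{p+1}=0
\end{equation}
in $\PP^3_k$. The scheme-theoretic intersection of two distinct components is empty, a reduced point, or isomorphic to $\PP^1_k$.
\end{BigThm}

This is Theorem A of \cite{HP}, with the addition that the intersections are reduced. Howard and Pappas expected this, and Li and Zhu \cite{LZ} proved a corresponding reducedness theorem for $\mathrm{GSpin}$ Rapoport--Zink spaces, also using tangent spaces. Incidence numbers are computed in Section \ref{ss:main}.

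\subsection{The global result}

Let $M_U$ be the integral model of a $\GU(2,2)$ Shimura variety at an inert prime $p>2$, with level $U=U_pU^p$ hyperspecial at $p$. Write $M_U^{\mathrm{ss}}$ for the supersingular locus of $M_U\otimes k$, with its reduced structure. The definitions are in Section \ref{s:global}. The following is Theorem B of \cite{HP}, with an explicit bound on the level.

\begin{BigThm}\label{thm:B}
All irreducible components of $M_U^{\mathrm{ss}}$ have dimension $2$. Suppose that $U^p$ lies in a principal congruence subgroup of level $n>6p$, with $n$ prime to $p$. Then each component is isomorphic to the surface \eqref{fermat}, and the scheme-theoretic intersection of two distinct components is empty, a reduced point, or isomorphic to $\PP^1_k$.
\end{BigThm}

\subsection{Notation}

Write $W=W(k)$, let $\sigma$ be its Frobenius, and choose $\delta\in W^\times$ with $\delta^\sigma=-\delta$. In Sections \ref{s:lattices} and \ref{s:components}, $E$ is the unramified quadratic extension of $\Q_p$. The two embeddings $\co_E\to W$ split any $\co_E\otimes_{\Z_p}W$-module as $M=M_0\oplus M_1$. These indices are read modulo $2$, and all our definitions are symmetric in them. Lattices are $W$-lattices unless we say otherwise, and $L\sub{m}L'$ means that $L\subset L'$ with quotient of length $m$. The projective space of lines in a vector space $\Omega$ is $\PP(\Omega)$.

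\section{The moduli space and its lattices}\label{s:lattices}

In this section we cover the set of $k$-points of the Rapoport--Zink space by subsets, each in bijection with the points of a Fermat surface.

\subsection{The Rapoport--Zink space}\label{ss:RZ}

Let $S$ be a $W$-scheme on which $p$ is locally nilpotent. We consider $p$-divisible groups $G$ over $S$ with an action $\iota$ of $\co_E$ and a principal polarization $\lambda$, such that $\lambda\circ\iota(\overline\alpha)=\iota(\alpha)^\vee\circ\lambda$ for all $\alpha\in\co_E$, and such that $\Lie(G)_0$ and $\Lie(G)_1$ both have rank $2$. Choose a supersingular triple $(\bm G,\bm\iota,\bm\lambda)$ of this kind over $k$.

An $S$-point of $\MM$ is a triple $(G,\iota,\lambda)$ together with an $\co_E$-linear quasi-isogeny $\varrho$ from $G$ to $\bm G$ over $S\otimes_Wk$, such that $\varrho^*\bm\lambda=c\lambda$ with $c\in\Q_p^\times$ locally on $S$. As usual, $\lambda$ is taken up to $\Z_p^\times$. The locus $\ord_p(c)=\ell$ is $\MM^{(\ell)}$, and there we normalize $\lambda$ so that $c=p^\ell$.

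The proof of Theorem \ref{thm:A} uses the following general facts.
\begin{enumerate}
\item[(a)] The functor $\MM$ is a formal scheme, and $\MM_\red$ is locally of finite type over $k$ \cite[Theorem 3.25]{RZ}.
\item[(b)] Given a quasi-isogeny of $p$-divisible groups over $S$, the condition that it be an isogeny is represented by a closed subscheme of $S$ \cite[Proposition 2.9]{RZ}.
\item[(c)] The covariant Dieudonn\'e module $D$ gives an equivalence from $p$-divisible groups over $k$ to Dieudonn\'e modules that are finite free over $W$. It is compatible with duality, and $\Lie(G)=D/VD$. A finite free module over $W$ or $k$ with a bijective $\sigma^2$-linear operator has a basis of fixed vectors. See \cite{Dem}.
\item[(d)] A $p$-divisible group $G$ over a $k$-scheme has a functorial exact sequence of vector bundles
\[
0\to\FF(G)\to\DD(G)\to\Lie(G)\to0,
\]
compatible with base change. Over $k$ one has $\DD(G)=D/pD$ and $\FF(G)=VD/pD$. A principal polarization induces a perfect alternating form on $\DD(G)$ for which $\FF(G)$ is Lagrangian. If $G'$ lifts $G$ from $k$ to the dual numbers $k[\varepsilon]$, there is a canonical isomorphism $\DD(G')\iso\DD(G)\otimes_kk[\varepsilon]$. It is compatible with homomorphisms and polarizations, and is the obvious one for the constant lift. The submodule $\FF(G')$ determines the lift, and homomorphisms and quasi-isogenies lift in at most one way. See \cite{Mes,BBM}.
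\end{enumerate}

Until the end of Section \ref{s:components} we fix $\ell$ and write $\RR=\MM^{(\ell)}_\red$.

\subsection{Dieudonn\'e lattices and unimodular lattices}\label{ss:lattices}

Let $N=N_0\oplus N_1$ be the rational Dieudonn\'e module of $\bm G$. The summands have dimension $4$ and are interchanged by $F$ and by $V$. Let $\langle\cdot,\cdot\rangle$ be $p^{-\ell}$ times the alternating form defined by $\bm\lambda$. Each $N_i$ is totally isotropic, and $\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$. A lattice $L\subset N_i$ has a dual lattice $L^\perp\subset N_{i+1}$.

\begin{definition}
A \emph{Dieudonn\'e lattice} is a lattice $D=D_0\oplus D_1\subset N$ with
\[
D_1=D_0^\perp,\qquad VD_0\sub2D_1,\qquad VD_1\sub2D_0.
\]
\end{definition}

Such a lattice is stable under $F$, because it is self-dual and stable under $V$. By (c) we may identify $\RR(k)$ with the set of Dieudonn\'e lattices. Put $\tau=V^{-1}F$, and call $D$ \emph{superspecial} if $FD\subset VD$. Since $FD$ and $VD$ both have colength $4$ in $D$, this is the same as $\tau D=D$.

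For $x,y\in N_i$ set
\begin{equation}\label{h}
h(x,y)=\delta\langle x,Fy\rangle=\delta\langle Vx,y\rangle^\sigma .
\end{equation}
This form is linear in $x$ and $\sigma$-linear in $y$. The two expressions for it give
\begin{equation}\label{identities}
\begin{gathered}
h(\tau x,y)=h(y,x)^\sigma,\qquad h(\tau x,\tau y)=h(x,y)^{\sigma^2},\\
h(Vx,Vy)^\sigma=-p\,h(x,y).
\end{gathered}
\end{equation}

\begin{definition}
A lattice $\Lambda\subset N_i$ is \emph{integral} if $h(\Lambda,\Lambda)\subset W$, and \emph{unimodular} if moreover the Gram matrix of a basis is invertible over $W$. We call $i$ the \emph{parity} of $\Lambda$.
\end{definition}

By \eqref{h}, integrality means $V\Lambda\subset\Lambda^\perp$. Unimodularity is equivalent to $V\Lambda=\Lambda^\perp$, and also to $F\Lambda=\Lambda^\perp$. A unimodular lattice therefore satisfies $\tau\Lambda=\Lambda$ and $V^2\Lambda=p\Lambda$.

Let $\Lambda$ be unimodular. By (c), its $\tau$-fixed vectors form a $\Z_{p^2}$-module $\Lambda^\tau$ with $\Lambda=\Lambda^\tau\otimes_{\Z_{p^2}}W$. By \eqref{identities}, $h$ induces a nondegenerate Hermitian form on the $\F_{p^2}$-vector space $\Lambda^\tau/p\Lambda^\tau$, and such a form has an orthonormal basis. In that basis the equation $h(y,y)=0$ becomes \eqref{fermat}. We denote the resulting surface by
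\[
\XX_\Lambda\subset\PP(\Lambda/p\Lambda).
\]
It is smooth by the Jacobian criterion, and a smooth surface in $\PP^3$ is irreducible.

\begin{lemma}\label{lem:adjoin}
Let $D$ be a Dieudonn\'e lattice.
\begin{enumerate}
\item If $\Lambda$ is integral and $D_i\sub{m}\Lambda$, then $m\le1$, and $\Lambda$ is unimodular exactly when $m=1$.
\item If $x\in N_i\smallsetminus D_i$ satisfies $Fx\in D$, $Vx\in D$ and $h(x,x)\in W$, then $D_i+Wx$ is unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because the chain
\begin{equation}\label{chain}
VD_i\sub{m}V\Lambda\subset\Lambda^\perp\sub{m}D_{i+1}
\end{equation}
has total length $2$. For the second, \eqref{h} shows that $h(D_i,D_i)$, $h(D_i,x)$ and $h(x,D_i)$ lie in $W$. So $D_i+Wx$ is integral, and the first claim applies.
\end{proof}

\subsection{The covering}

The next proposition is the main step.

\begin{proposition}\label{prop:cover}
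For every Dieudonn\'e lattice $D$, at least one of $D_0$ and $D_1$ is contained in a unimodular lattice. If $D$ is superspecial, both are.
\end{proposition}

\begin{proof}
We find a vector $x$ as in Lemma \ref{lem:adjoin}(2).

Suppose $D$ is not superspecial, so that $F$ is nonzero on $D/VD$. It is nilpotent there, because the slopes of $N$ are positive. Hence for some $i$ there is a $w\in D_i$ with
\[
Fw\notin VD,\qquad F^2w\in VD.
\]
Take $x=\tau w$. These two conditions say that $x\notin D$ and $Fx\in D$. Moreover $Vx=Fw\in D$ and $h(x,x)=h(w,w)^{\sigma^2}\in W$.

Suppose $D$ is superspecial. Take either $i$, and put $B=V^{-1}D_{i+1}$. Every $x\in B$ has $Fx,Vx\in D$, so $h(B,D_i)$ and $h(D_i,B)$ lie in $W$. As $pB\subset D_i\sub2B$, the form $ph$ induces a $k$-valued form on the plane $B/D_i$. The condition $ph(x,x)\equiv0\pmod p$ is a homogeneous equation of degree $p+1$ in two variables over $k$. Any lift $x\in B$ of a nonzero solution will do.
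\end{proof}

\begin{proposition}\label{prop:points}
Let $\Lambda\subset N_i$ be unimodular. Then $D\mapsto VD_{i+1}/p\Lambda$ is a bijection
\[
\{\text{Dieudonn\'e lattices $D$ with $D_i\subset\Lambda$}\}\to\XX_\Lambda(k).
\]
Its inverse takes the line spanned by $y\in\Lambda\smallsetminus p\Lambda$ to
\begin{equation}\label{inverse}
D_i=\{z\in\Lambda:h(z,y)\in pW\},\qquad D_{i+1}=V\Lambda+W\cdot V^{-1}y .
\end{equation}
\end{proposition}

\begin{proof}
If $D_i\subset\Lambda$, then $V\Lambda\sub1D_{i+1}$ by \eqref{chain}. Applying $V$ gives
\begin{equation}\label{line}
p\Lambda\sub1VD_{i+1}\sub2D_i\sub1\Lambda .
\end{equation}
Thus $VD_{i+1}=p\Lambda+Wy$ for some $y\in\Lambda\smallsetminus p\Lambda$. This is the second formula of \eqref{inverse}. The first is its dual, since $V^{-1}y=p^{-1}Fy$.

Conversely, take any $y\in\Lambda\smallsetminus p\Lambda$ and define $D$ by \eqref{inverse}. Then $D$ is self-dual and $VD_i\sub1V\Lambda\sub1D_{i+1}$. The lattice $VD_{i+1}=p\Lambda+Wy$ lies in $D_i$ if and only if $h(y,y)\in pW$, and its colength is then $4-1-1=2$. So $D$ is a Dieudonn\'e lattice exactly when $y$ defines a point of $\XX_\Lambda$.
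\end{proof}

The bijection commutes with $\tau$, so the superspecial lattices correspond to the $\F_{p^2}$-rational points of $\XX_\Lambda$.

\section{Fermat surfaces and the irreducible components}\label{s:components}

In this section we turn the bijection of Proposition \ref{prop:points} into an isomorphism of schemes, and determine how the resulting surfaces fit together.

\subsection{The subscheme attached to a unimodular lattice}

Let $\Lambda\subset N_i$ be unimodular. The lattice $M_\Lambda=\Lambda\oplus V^{-1}\Lambda$ is stable under $F$, $V$ and $\co_E$. It is therefore the Dieudonn\'e module of a $p$-divisible group $H$ over $k$, with an $\co_E$-action and a quasi-isogeny $\bm G\to H$. For a point of $\MM^{(\ell)}$ over a $k$-scheme $S$, composition with $\varrho$ gives an $\co_E$-linear quasi-isogeny
\[
f:G\to H_S.
\]
By (b), the locus in $\MM^{(\ell)}\otimes k$ where $f$ and $pf^{-1}$ are isogenies is closed. Let $\RR_\Lambda\subset\RR$ be its underlying reduced scheme. Its $k$-points are the Dieudonn\'e lattices with
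\begin{equation}\label{sandwich}
pM_\Lambda\subset D\subset M_\Lambda ,
\end{equation}
and by \eqref{line} this condition is equivalent to $D_i\subset\Lambda$.

\begin{lemma}\label{lem:proj}
The schemes $\RR_\Lambda$ are projective, and they form a locally finite cover of $\RR$.
\end{lemma}

\begin{proof}
Projectivity is the usual boundedness argument of \cite[Chapter 2]{RZ}. An $S$-point of the locus above is determined by the finite locally free subgroup $C=\ker(pf^{-1})$ of $H[p]_S$. Such subgroups are parametrized by a projective scheme, closed in a finite union of Grassmannians of the coordinate ring of $H[p]$. A subgroup $C$ comes from a point exactly when $\bm\iota$ and $p^{-\ell}\bm\lambda$ induce on $H_S/C$ an action of signature $(2,2)$ and a principal polarization. Integrality of the action, of the polarization, and of its inverse are closed conditions by (b), and the signature is locally constant. Hence $\RR_\Lambda$ is projective.

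Over an affine open subset of $\RR$, both $p^m\varrho$ and $p^m\varrho^{-1}$ are isogenies for some $m$. If $\RR_\Lambda$ meets this subset, then \eqref{line} confines $\Lambda$ between two lattices of $N_i$ depending only on $m$. So $\Lambda^\tau$ lies between two fixed $\Z_{p^2}$-lattices of $N_i^\tau$, which leaves finitely many possibilities. The union of the $\RR_\Lambda$ is therefore closed. It contains all $k$-points by Proposition \ref{prop:cover}, so it is all of $\RR$.
\end{proof}

\subsection{Tangent vectors and the Fermat surface}

Fix $D\in\RR(k)$, and write $\DD_i=D_i/pD_i$ and $\FF_i=VD_{i+1}/pD_i$. The polarization makes $\DD_i/\FF_i$ dual to $\FF_{i+1}$. By (d), a tangent vector to $\RR$ at $D$ is determined by a pair of direct summands $\FF_i'\subset\DD_i\otimes k[\varepsilon]$ lifting the $\FF_i$. These correspond in the usual way to linear maps $t_i:\FF_i\to\DD_i/\FF_i$. As $\FF_0'$ and $\FF_1'$ are orthogonal, we may define
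\[
b(x,y)=\langle t_0x,y\rangle=-\langle x,t_1y\rangle\qquad(x\in\FF_0,\ y\in\FF_1).
\]
Each of $t_0$, $t_1$ and $b$ determines the other two. In particular, $b$ gives a linear injection
\begin{equation}\label{tangent}
T_D\RR\hookrightarrow(\FF_0\otimes_k\FF_1)^* .
\end{equation}
For a unimodular lattice $\Lambda\supset D_i$, put $K_\Lambda=p\Lambda/pD_i$. By \eqref{line} this is a line in the plane $\FF_i$.

\begin{theorem}\label{thm:fermat}
Let $\Lambda\subset N_i$ be unimodular. The bijection of Proposition \ref{prop:points} comes from an isomorphism of $k$-schemes $\RR_\Lambda\iso\XX_\Lambda$. Every tangent vector to $\RR_\Lambda$ satisfies $t_i(K_\Lambda)=0$.
\end{theorem}

\begin{proof}
Over $\RR_\Lambda$, the isogeny $f$ induces a map of vector bundles
\[
\FF(G)_i\to\DD(H_{\RR_\Lambda})_i=(\Lambda/p\Lambda)\otimes_k\co_{\RR_\Lambda}.
\]
At a $k$-point $D$ its image is the line $VD_{i+1}/p\Lambda$. The rank is thus constant and the base is reduced, so the cokernel is locally free. Hence the image is a line subbundle whose formation commutes with base change. It defines a morphism
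\[
\pi:\RR_\Lambda\to\PP(\Lambda/p\Lambda),
\]
which on $k$-points is the map of Proposition \ref{prop:points}.

Take a tangent vector to $\RR_\Lambda$ at $D$, and let $\LL'\subset(\Lambda/p\Lambda)\otimes k[\varepsilon]$ be its image under $\pi$. By (d), the map
\[
\phi:\DD_i\otimes k[\varepsilon]\to(\Lambda/p\Lambda)\otimes k[\varepsilon]
\]
induced by $f$ comes from the inclusion $D_i\subset\Lambda$ by extension of scalars. Its kernel $K_\Lambda\otimes k[\varepsilon]$ has dimension $2$ over $k$. It maps $\FF_i'$, of dimension $4$, onto $\LL'$, of dimension $2$. Therefore
\[
\FF_i'=\phi^{-1}(\LL').
\]
This shows that $t_i(K_\Lambda)=0$, and that $\LL'$ determines $t_i$ and hence the tangent vector.

So $\pi$ is proper, and injective on $k$-points and on tangent spaces. It is therefore a closed immersion. Its image and $\XX_\Lambda$ are reduced closed subschemes with the same $k$-points, so they are equal.
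\end{proof}

\subsection{Intersections and connectedness}

\begin{proposition}\label{prop:meet}
Let $\Lambda\ne\Lambda'$ be unimodular lattices for which the scheme $\RR_\Lambda\cap\RR_{\Lambda'}$ is nonempty. If they have the same parity, this scheme is a reduced point, which is superspecial. Otherwise it is a reduced line on $\XX_\Lambda$.
\end{proposition}

\begin{proof}
Let $D$ be any $k$-point of the intersection. If both lattices lie in $N_i$, then both contain $D_i$ with colength $1$, so $D_i=\Lambda\cap\Lambda'$. Hence $D$ is unique and $\tau D=D$. The distinct lines $K_\Lambda$ and $K_{\Lambda'}$ span $\FF_i$, so a vector tangent to both surfaces has $t_i=0$ and vanishes.

Now let $\Lambda\subset N_0$ and $\Lambda'\subset N_1$. The inclusions
\[
p\Lambda\sub1VD_1\sub1V\Lambda'=(\Lambda')^\perp\subset D_0\subset\Lambda
\]
show that $P=V\Lambda'/p\Lambda$ is a plane in $\Lambda/p\Lambda$. It is totally isotropic by \eqref{identities}, so $\PP(P)\subset\XX_\Lambda$. A point $D'$ of $\RR_\Lambda$ lies on $\RR_{\Lambda'}$ if and only if $VD'_1\subset V\Lambda'$, that is, $\pi(D')\subset P$. Thus the intersection is supported on the line $\PP(P)$.

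For a vector tangent to both surfaces at $D$, the form $b$ factors through the one-dimensional space $(\FF_0/K_\Lambda)\otimes(\FF_1/K_{\Lambda'})$. By \eqref{tangent}, the intersection is a curve whose tangent spaces have dimension at most $1$. It is therefore smooth, and equal to $\PP(P)$.
\end{proof}

\begin{proposition}\label{prop:connected}
The scheme $\RR$ is nonempty and connected.
\end{proposition}

\begin{proof}
Proposition \ref{prop:cover}, applied to the base point, gives a lattice $\Lambda$ that is unimodular for the form with $\ell=0$. By \eqref{identities}, $V^\ell\Lambda$ is unimodular for the form with our given $\ell$. So $\RR$ is nonempty.

Let $\Lambda,\Lambda'\subset N_i$ be unimodular. We show that $\RR_\Lambda$ and $\RR_{\Lambda'}$ lie in one connected component, by induction on the length of $\Lambda'/(\Lambda\cap\Lambda')$. If $\Lambda'\subset\Lambda$, taking duals gives $\Lambda'=\Lambda$. Otherwise choose a $\tau$-fixed vector $x\in\Lambda'\smallsetminus\Lambda$. After multiplying by a power of $p$, we may also assume $px\in\Lambda$. As $h(px,px)\in p^2W$, the vector $y=px$ defines a point $D$ of $\RR_\Lambda$, and \eqref{inverse} reads
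\[
D_i=\{z\in\Lambda:h(z,x)\in W\},\qquad D_{i+1}=V\Lambda+W\cdot Fx .
\]
We have $Vx=Fx\in D$ and $h(x,x)\in W$, so $\Lambda''=D_i+Wx$ is unimodular by Lemma \ref{lem:adjoin}. The connected surfaces $\RR_\Lambda$ and $\RR_{\Lambda''}$ meet at $D$. Since $\Lambda\cap\Lambda'\subset D_i$, the lattice $\Lambda''\cap\Lambda'$ contains both $\Lambda\cap\Lambda'$ and $x$. The induction hypothesis therefore applies to $\Lambda''$ and $\Lambda'$.

It remains to link the two parities. The surface $\XX_\Lambda$ has an $\F_{p^2}$-rational point, so $\RR$ has a superspecial point. By Proposition \ref{prop:cover} this point lies on surfaces of both parities. Since the surfaces cover $\RR$, we are done.
\end{proof}

\subsection{The main results}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:proj} and Theorem \ref{thm:fermat}, the $\RR_\Lambda$ form a locally finite closed cover of $\RR$ by copies of the irreducible surface \eqref{fermat}. By Proposition \ref{prop:meet}, none contains another. They are therefore the irreducible components. The remaining assertions are Propositions \ref{prop:meet} and \ref{prop:connected}.
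\end{proof}

The same arguments give the incidence pattern, which is not needed for Theorem \ref{thm:B}.

\begin{proposition}\label{prop:count}
\mbox{}
\begin{enumerate}
\item A superspecial point lies on exactly $p+1$ components of each parity. Any other $k$-point lies on at most one component of each parity.
\item Every line on $\XX_\Lambda\iso\RR_\Lambda$ lies on exactly one further component.
\item Each component meets $(p^3+1)(p+1)$ others in a line, and $p(p^3+1)(p^2+1)$ others in a point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be superspecial and put $B=V^{-1}D_{i+1}$. By Lemma \ref{lem:adjoin} and \eqref{chain}, the unimodular lattices containing $D_i$ correspond to the isotropic lines for $ph$ in $B/D_i$. This form is nondegenerate, because $(FB)^\perp=D_{i+1}^\perp=D_i$. As in Section \ref{ss:lattices}, it has a $\tau$-fixed orthonormal basis, and $a_1^{p+1}+a_2^{p+1}=0$ has $p+1$ solutions in $\PP^1(k)$. The rest of (1) follows from Proposition \ref{prop:meet}.

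For (2), a line on $\XX_\Lambda$ has the form $\PP(L/p\Lambda)$, where $h(y,y)\in pW$ for all $y\in L$. Expanding in a basis of $L/p\Lambda$ shows that $h(L,L)\subset pW$. So $\Lambda'=V^{-1}L$ is integral, by \eqref{identities}. If $\Lambda$ has parity $i$, then $\Lambda'$ strictly contains $D_{i+1}$ for every point $D$ of the line. Hence $\Lambda'$ is unimodular and $\RR_{\Lambda'}$ contains the line. There is no third such component, as two components of equal parity share at most one point.

The surface \eqref{fermat} has $(p^3+1)(p^2+1)$ points over $\F_{p^2}$ \cite{BC}. By (1), each lies on $p$ other components of the same parity and on $p+1$ of the opposite parity. Each line $\PP(V\Lambda'/p\Lambda)$ is $\F_{p^2}$-rational, so it contains $p^2+1$ of these points. This gives (3).
\end{proof}

\begin{remark}
Send $\Lambda$ to $\Lambda^\tau$ in parity $0$, and to $(V\Lambda)^\tau$ in parity $1$. This matches unimodular lattices with the vertex lattices of types $0$ and $4$ in the Hermitian space $N_0^\tau$, which index the components in \cite[\S3.6]{HP}. In \S3.5 of the 2013 preprint of \cite{HP}, the second number in (3) is given as $(p^3+1)(p^2+1)$. That is the number of points at which such intersections occur, and each of these points accounts for $p$ components.
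\end{remark}

\section{Application to the Shimura variety}\label{s:global}

In this section we deduce Theorem \ref{thm:B}. Its assertions are preserved by extension of algebraically closed fields, so we take $k=\overline\F_p$.

\subsection{The integral model}

Now $E$ is an imaginary quadratic field in which $p$ is inert, and $\co=\co_E\otimes\Z_{(p)}$. Let $\mathsf V$ be a self-dual Hermitian $\co$-module of signature $(2,2)$, and put $\mathsf G=\GU(\mathsf V)$. Let $U=\mathsf G(\Z_p)U^p$, with $U^p\subset\mathsf G(\A_f^p)$ compact and open.

The moduli problem $M_U$ over $\Z_{(p)}$ classifies abelian fourfolds, up to prime-to-$p$ isogeny, with an $\co$-action of signature $(2,2)$, a compatible prime-to-$p$ polarization up to scalars, and a $U^p$-level structure. As in \cite{HP}, we always take $U^p$ small enough that the objects have no nontrivial automorphisms. Then $M_U$ is a smooth quasi-projective scheme, and shrinking $U^p$ gives a finite \'etale cover \cite[\S\S5--6]{Kot}.

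Fix a $\widehat\Z^p$-lattice $\mathsf L\subset\mathsf V\otimes\A_f^p$. For $n$ prime to $p$, the \emph{principal congruence subgroup} $U^p(n)$ consists of the elements of $\mathsf G(\A_f^p)$ that stabilize $\mathsf L$ and act trivially on $\mathsf L/n\mathsf L$.

\subsection{Uniformization}

Take any point of $M_U^{\mathrm{ss}}(k)$, with abelian variety $\bm A$, and use $\bm A[p^\infty]$ as the base point of $\MM$. Let $\dagger$ be the Rosati involution, and let $I(\Q)$ be the group of $E$-linear $\gamma\in\End(\bm A)\otimes\Q$ with $\gamma^\dagger\gamma\in\Q^\times$. This group acts on $\MM$ through the framing, and the level structure embeds it in $\mathsf G(\A_f^p)$. Put
\[
Y=\MM_\red\times\mathsf G(\A_f^p)/U^p .
\]
We need the following form of \cite[Theorem 6.30]{RZ}.

\begin{theorem}[Rapoport--Zink]\label{thm:unif}
The quotient $I(\Q)\backslash Y$ is isomorphic to an open and closed subscheme of $M_U^{\mathrm{ss}}$ containing the chosen point.
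\end{theorem}

For $z\in Y(k)$, let $Y_z$ be the union of the irreducible components of $Y$ through $z$. By Lemma \ref{lem:proj}, it is proper over $k$ and contains an open neighborhood of $z$.

\begin{lemma}\label{lem:level}
Suppose $U^p\subset U^p(n)$ with $n>6p$. If $\gamma\in I(\Q)$ and $\gamma Y_z$ meets $Y_z$, then $\gamma=1$.
\end{lemma}

\begin{proof}
Write $z=(D,gU^p)$. The points $z$ and $\gamma z$ lie in the same connected component of $Y$. Hence $\gamma^\dagger\gamma$ is a unit at $p$, and $\gamma$ lies in the compact group $gU^pg^{-1}$. The positive rational number $\gamma^\dagger\gamma$ is then a unit at every prime, so $\gamma^\dagger=\gamma^{-1}$.

Some $k$-point, with lattice $D'$, shares an irreducible component with $z$ and also shares one with $\gamma z$. Applying \eqref{sandwich} to these two components gives
\[
p^2\gamma D\subset pD'\subset D.
\]

The trace $\Tr:\End(\bm A)\otimes\Q\to\Q$ can be computed on the rational Dieudonn\'e module or on any Tate module at a prime other than $p$ \cite[Chapter V]{Dem}. It is invariant under $\dagger$, and $\Tr(\beta\beta^\dagger)>0$ for $\beta\ne0$ \cite[\S21]{Mum}. Consider
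\[
t=\Tr\big((1-\gamma)(1-\gamma)^\dagger\big)=16-2\,\Tr(\gamma).
\]
The second expression lies in $p^{-2}\Z_p$. The first lies in $n^2\widehat\Z^p$, since $1-\gamma$ and $1-\gamma^{-1}$ both map $g\mathsf L$ into $ng\mathsf L$. So $t$ is an integer multiple of $n^2/p^2>36$. On the other hand,
\[
t\ge0\qquad\text{and}\qquad 32-t=\Tr\big((1+\gamma)(1+\gamma)^\dagger\big)\ge0 .
\]
Hence $t=0$, and $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $U^p\subset U^p(n)$ with $n>6p$. The point chosen for Theorem \ref{thm:unif} was arbitrary, so it suffices to treat $I(\Q)\backslash Y$. By Lemma \ref{lem:level}, the translates of each $Y_z$ are pairwise disjoint. The quotient map $q$ is therefore a local isomorphism, and is injective on $Y_z$. Since $Y_z$ is proper, $q$ restricts to a closed immersion on it.

It follows that each irreducible component of the quotient is $q(Z)\iso Z$ for some component $Z$ of $Y$. If two distinct components $q(Z)$ and $q(Z')$ meet, we may translate $Z'$ so that $Z$ and $Z'$ share a point $z$. Both then lie in $Y_z$, and so $q(Z)\cap q(Z')\iso Z\cap Z'$ as schemes. Theorem \ref{thm:A} now gives all the assertions.

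For general $U^p$, the supersingular locus of level $U^p\cap U^p(n)$ is a finite \'etale cover of $M_U^{\mathrm{ss}}$. Hence the components of $M_U^{\mathrm{ss}}$ also have dimension $2$.
\end{proof}

\end{document}
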